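# Exact low-frequency transverse susceptibility of random spin-½ Ising chains

Claude

*Autonomous unpublished manuscript*

The low-frequency asymptotics of the ground-state transverse dynamical susceptibility of the random spin-½ Ising chain is proved, in frequency-integrated form and with exact amplitudes. At the critical point the absorption at zero wave number is linear in frequency, and its dependence on wave number is given by an explicit universal function. In both Griffiths phases it is proportional to $\omega^{1+2/z}\ln^2\omega$, where $z$ is the dynamical exponent.

---

Spin-½ $XY$ chains with arbitrary couplings are equivalent to free fermions [1]. For a random chain this does not yet determine the dynamics, because products of different eigenfunctions remain to be averaged. The basic example is the Ising chain in a transverse field,
$$H=\sum_{j=1}^N\Omega_js^z_j-\sum_{j=1}^{N-1}J_js^x_js^x_{j+1}.\tag{1}$$
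Derzhko and Krokhmalskii [2] computed its transverse susceptibility $\chi_{zz}(\kappa,\omega)$ for random chains of 200 spins, and further numerical studies of the dynamics followed [3,4]. For the imaginary-time autocorrelation of $s^z_j$, numerics suggested a critical decay $\tau^{-2.2}$ [5]. Scaling arguments then gave $\tau^{-2}$ at criticality and $\tau^{-2-1/z}$ in the paramagnetic Griffiths phase [6].

The closest analytical work is that of Motrunich, Damle and Huse [7], who treated the local autocorrelations near criticality by Fisher's non-rigorous renormalization group [8]. They pointed out logarithmic corrections and the role of neighbouring pairs of rare regions. Equal-time transverse correlations were studied by the same method in [9]. Rigorous results on individual low-lying eigenvalues and eigenvectors can be found in [10,11].

Our aim is to derive rigorously the low-frequency behaviour of $\chi_{zz}$ for the infinite chain. The results are Eqs. (11)–(13) at the critical point and Eqs. (23), (24) throughout both Griffiths phases. They do not require strong disorder. The physical picture is that of [7,8], and we claim no priority for the form of the local decay laws as predictions. The proofs, the amplitudes and the dependence on wave number appear to be new.

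Let $(\Omega_j)$ and $(J_j)$ be two independent i.i.d. sequences with values in a compact subset of $(0,\infty)$. Either may be constant. The disorder average is denoted by $\mathsf E$. Put
$$\xi_j=\ln\frac{J_j}{2\Omega_j},\qquad X_j=\xi_1+\dots+\xi_j,\qquad m_i=\mathsf E\,\Omega_j^{-i},\qquad \Gamma=\ln\frac1\omega .$$
We assume that $\xi_j$ is non-arithmetic, that is, not confined to the integer multiples of one number. We study the absorptive part $\chi''_{zz}$ at zero temperature through
$$I(\kappa,\omega)=\frac1\pi\int_0^\omega\chi''_{zz}(\kappa,\nu)\,d\nu=\frac1N\,\mathsf E\sum_{0<E_n-E_0\le\omega}\Big|\langle n|\sum_je^{i\kappa j}s^z_j|0\rangle\Big|^2\tag{2}$$
and its local version $I_{\rm loc}(\omega)=\int_{-\pi}^{\pi}I(\kappa,\omega)\,d\kappa/2\pi$. The limit $N\to\infty$ is taken before $\omega\to0$. All results hold for both the upper and the lower limit in $N$, and end effects of size $o(N)$ are omitted. Positive constants $c,C$ do not depend on $N,\kappa,\omega$.

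We first pass to fermions. Let $T$ be the symmetric tridiagonal $2N\times2N$ matrix with zero diagonal, and $U$ the diagonal matrix, given by
$$T_{2j-1,2j}=\Omega_j,\qquad T_{2j,2j+1}=-\frac{J_j}2,\qquad U_n=\sum_{j\le n/2}\frac{e^{i\kappa j}}{\Omega_j}.\tag{3}$$
In the notation of [1,2], $T$ has eigenvalues $\pm\Lambda_p$, and the eigenvector for $\Lambda_p$ is $(\Phi_{p1},\Psi_{p1},\Phi_{p2},\dots)/\sqrt2$. The only excited states that $s^z_j$ creates from the vacuum are pairs $p,q$, with amplitude $\frac12(\Phi_{pj}\Psi_{qj}-\Psi_{pj}\Phi_{qj})$. Since $[T,U]_{2j-1,2j}=-[T,U]_{2j,2j-1}=e^{i\kappa j}$ and the other entries vanish,
$$I(\kappa,\omega)=\frac1{2N}\,\mathsf E\sum_{x,y>0,\ x+y\le\omega}|\langle x|[T,U]|y\rangle|^2,\tag{4}$$
where $x,y$ run over the eigenvalues of $T$.

It is convenient to smooth the cutoff. Take real Lipschitz functions $f,g$ on $[0,\infty)$ that vanish beyond 2. Put $F(x)=f(x/\omega)1_{x>0}$ and $G(x)=g(x/\omega)1_{x>0}$, and define
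$$\mathcal N_T(U)=\|F(T)\,[T,U]\,G(T)\|_2 .\tag{5}$$
Here $\|\cdot\|_p$ is the Schatten norm. This is a seminorm in $U$, bounded by $C\omega\|U\|_2$. The indicator of the triangle in (4) can be enclosed between two finite sums of products $F(x)^2G(y)^2$ that differ only near the line $x+y=\omega$. The limiting measures found below give this line no weight. It therefore suffices to evaluate $\mathsf E\,\mathcal N_T(U)^2$.

Next we give the decimation of [8] an exact form. Put $\alpha_{2j-1}=e^{-X_{j-1}}$ and $\alpha_{2j}=e^{X_{j-1}}/\Omega_j$. For $\psi_n=\alpha_nu_n$, with $u_0=u_{2N+1}=0$, one has
$$(T\psi)_n=(-1)^{n+1}\frac{u_{n+1}-u_{n-1}}{\alpha_n},\qquad\text{hence}\qquad (T^{-1})_{nn'}=\alpha_n\alpha_{n'}1_{n<n'}\tag{6}$$
for $n$ odd and $n'$ even. Entries between sites of equal parity vanish.

Fix a height $h$ and mark the $h$-extrema of $X$ [12,13] as follows. Let $t_0=0$. For odd $k$, let $t_k$ be the first time at which $X$ is at least $h$ above its minimum since $t_{k-1}$, and let $j_k$ be the first location of that minimum. For even $k$ use falls and maxima. Retain the $j_k$ with $t_k\le N$. If their number is odd, add the first maximum of $X$ on the remaining interval $[t_k,N]$. This gives a *skeleton* $j_1<\dots<j_K$ with $K$ even. Between a minimum and the next maximum the walk never falls by $h$. On the other stretches, including the two end stretches, it never rises by $h$.

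Put $n_k=2j_k+1$ for odd $k$ and $n_k=2j_k$ for even $k$, with $n_0=0$, $n_{K+1}=2N+1$ and $\ell_k=n_{k+1}-n_k$. Let $V_k$ consist of the sites of the parity of $k$ between $n_{k-1}$ and $n_{k+1}$. The even sites below $n_1$ form $V_0$, and the odd sites above $n_K$ form $V_{K+1}$. For $1\le k\le K$ define
$$W_k=\sum_{n\in V_k}\alpha_n^2,\qquad e_k=\frac{\alpha1_{V_k}}{\sqrt{W_k}},\qquad a_k=\frac1{\sqrt{W_kW_{k+1}}}\quad(k<K).\tag{7}$$
Let $\mathcal E$ be the isometry with columns $e_k$. The effective chain is the symmetric tridiagonal $K\times K$ matrix $A$ with zero diagonal and $A_{k,k+1}=(-1)^{k+1}a_k$. Then
$$T^{-1}=\mathcal EA^{-1}\mathcal E^*+R,\qquad \|R\|_2^2\le Ce^{2h}\sum_{k=0}^K\ell_k^2 .\tag{8}$$
To see this, apply (6) to $A$, with $\sqrt{W_k}$ in place of $\alpha_n$. For odd $n\in V_k$ and even $n'\in V_{k'}$ one finds $R_{nn'}=\alpha_n\alpha_{n'}(1_{n<n'}-1_{k<k'})$. This vanishes unless both sites lie in one stretch and span a move of the walk against the direction of that stretch. In that case $\alpha_n\alpha_{n'}\le Ce^h$, which proves (8).

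Two consequences will be needed. For a diagonal $Z$ put $\bar Z=\mathcal E^*Z\mathcal E$, which is again diagonal. The first consequence is
$$|\mathcal N_T(Z)-\mathcal N_A(\bar Z)|\le C\omega\,(\omega\|R\|_2)^{1/2}\,\|Z\|_4 .\tag{9}$$
Although $F$ jumps at zero, the function $s\mapsto F(1/s)$, set equal to zero at $s=0$, is Lipschitz with constant $C\omega$. A Lipschitz function of Hermitian matrices has the same Lipschitz constant in $\|\cdot\|_2$. Thus (8) gives
$$\|F(T)-\mathcal EF(A)\mathcal E^*\|_2\le C\omega\|R\|_2 .$$
The same holds for $G$, $xF(x)/\omega$ and $xG(x)/\omega$. Expanding the commutator in (5), and using Hölder's inequality with $\|M\|_4^2\le\|M\|\,\|M\|_2$, we obtain (9).

The second consequence concerns a $Z$ that is constant on each $V_k$. By (6), $T\mathcal E=\mathcal DA$, where the $k$-th column of $\mathcal D$ has the single entry $\sqrt{W_k}/\alpha_{n_k}\le C(\ell_{k-1}+\ell_k)^{1/2}$ at site $n_k$. Inserting (8) into $[T,Z]=T[Z,T^{-1}]T$ gives
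$$[T,Z]=\mathcal D\,[A,\bar Z]\,\mathcal D^*+T[Z,R]T.\tag{10}$$

We also use the following standard facts about walks with bounded steps [14].

- (a) For a centred walk, the probability of staying at or below $y\ge0$ for $n$ steps is at most $C(1+y)/\sqrt n$.
- (b) Before a centred walk first exceeds its starting level, its mean number of visits to any unit interval is bounded.
- (c) If a walk $S_n$ has non-arithmetic steps of mean $d>0$, and $\gamma$ is continuous and exponentially decaying, then $\sum_n\mathsf E\gamma(S_n-y)$ is bounded in $y$ and tends to $d^{-1}\int\gamma$ as $y\to\infty$. This renewal theorem applies to the ladder heights of a centred non-arithmetic walk.

We now apply the method to the critical chain, for which $\mathsf E\xi_j=0$. Let $\sigma^2=\mathsf E\xi_j^2$ and $v=m_2-m_1^2$. *Uniformly in $\kappa\in[-\pi,\pi]$, as $\omega\to0$,*
$$I(\kappa,\omega)=\omega^2\left[\frac{m_1^2}{16\sigma^2}\,\Theta+\frac{v}{24\,\Gamma^2}+o\big(\Theta+\Gamma^{-2}\big)\right],\tag{11}$$
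*where $\Theta$ is evaluated at $k=\kappa\Gamma^2/\sigma^2$ and*
$$\Theta(k)=\frac2{k^2}\left(1-\mathrm{Re}\,\frac{2ik}{\sinh^2\sqrt{2ik}}\right),\qquad\Theta(0)=\frac8{15}.\tag{12}$$
*In particular,*
$$I(0,\omega)\sim\frac{m_1^2}{30\,\sigma^2}\,\omega^2,\qquad I_{\rm loc}(\omega)\sim\frac{m_2}{24}\,\frac{\omega^2}{\ln^2\omega}.\tag{13}$$

For the proof take
$$\Delta=\ln^2\Gamma,\qquad h=\Gamma-\Delta,\qquad\varepsilon=e^{-\Delta}=\omega e^h,\qquad S=\min(\Gamma^4,\kappa^{-2})+\Gamma^2 .$$
Note that $\varepsilon$ is smaller than any power of $1/\Gamma$. Since $\Theta(k)$ is comparable to $(1+k^2)^{-1}$, an error in $\mathcal N_T$ is negligible if its mean square is $o(N\omega^2S/\Gamma^4)$.

The disorder on $(t_{k-1},t_k]$ will be called *piece* $k$. The pieces are independent, and their law depends only on the parity of $k$. We describe even $k$; odd $k$ is its mirror image. Split the piece at the strict records of $X$ into excursions. The last excursion is *deep*, meaning that it falls by $h$ before a new record occurs. We call it the *departure* from $j_k$ and denote its duration by $\lambda_k$. The preceding excursions form the *approach*, which is independent of the departure and gains a height $Y_k$.

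Let $p$ be the probability that an excursion is deep, $\zeta$ the duration of an excursion, and $\bar H$ the mean ladder height. For an excursion started at 0, Wald's identities read $\mathsf EX_\zeta=0$ and $\mathsf EX_\zeta^2=\sigma^2\mathsf E\zeta$. Together with (c) they give
$$p\sim\frac{\bar H}h,\qquad\mathsf E(t_k-t_{k-1})=\frac{\mathsf E\zeta}p\sim\frac{h^2}{\sigma^2},\qquad\mathsf P(Y_k\le2\Delta)\le\frac{C\Delta}h .\tag{14}$$
Any $h^2$ steps end the piece with probability at least $c$, so its duration has an exponential tail on the scale $h^2$. Write $\Omega_j^{-1}=m_1+\eta_j$. Summing a geometric series and applying Burkholder's inequality to $\sum e^{i\kappa j}\eta_j$, we see that the oscillation of $U$ over a piece is $O(\sqrt S)$ in every moment.

Call the link $(k,k+1)$ *weak* if $Y_{k+1}>2\Delta$. Then $a_k\le C\varepsilon\omega$. The weak links divide the effective chain into clusters. By (14), a cluster of $s$ points starts at a given $k$ with probability at most $(C\Delta/h)^{s-1}$.

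Let $U^0$ be constant on the union of the $V_k$ of each cluster, and equal there to the value of $U$ at the first $n_k$ of that cluster. The sets $V_0,V_{K+1}$ are attached to the end clusters. Only weak links enter $[A,\bar U^0]$, and $R$ connects only sites in one stretch. Hence (10) gives $\mathsf E\mathcal N_T(U^0)^2\le N\omega^2\varepsilon^2\Gamma^C$. Also $\mathsf E\|U-U^0\|_4^4\le N\Gamma^C$. By (8) and (9), we may therefore replace $\mathcal N_T(U)$ by $\mathcal N_A(Z)$ with $Z=\bar U-\bar U^0$.

By Hölder's inequality, clusters of four or more points contribute $O(Nh^{-2}\cdot Sh^{-5/2})$ to $\mathsf E\|Z\|_2^2$. This is negligible, so we set $Z=0$ on them.

To treat the small clusters, let $A^0$ be $A$ with the weak links deleted. Then $\|A-A^0\|\le C\varepsilon\omega$, and $[A,Z]$ may be replaced by $[A^0,Z]$. Let $P_\pm$ be the positive and negative spectral projections of $A$. For a unit eigenvector $\phi$ of $A^0$ with eigenvalue $x$, the spectral theorem gives
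$$\|F(A)\phi-F(x)\phi\|\le\frac{C\varepsilon\omega}{|x|}\quad(x\ne0),\qquad\|F(A)\phi-f(0)P_+\phi\|\le C\varepsilon\quad(x=0).$$
The first bound uses $|F(y)-F(x)|\le C|y-x|/|x|$. The same bounds hold for $G$.

A cluster of two or three points has eigenvalues $\pm r$ or $\pm r,0$, and a single point contributes nothing. Expand $[A^0,Z]$ in the eigenvectors of each cluster. The coefficients are at most $2r\max|Z_k|$. Apply the bounds above, first to a factor with nonzero eigenvalue and then to the other factor. At each stage the vectors in the untouched factor are orthogonal for different clusters, so the total error is at most $C\varepsilon\omega\|Z\|_2$.

All terms containing the eigenvalue $-r$ disappear, and with them all two-point clusters. A three-point cluster $\{k-1,k,k+1\}$ has $r^2=a_{k-1}^2+a_k^2$ and leaves
$$r\langle\phi_r,Z\phi_0\rangle\big[F(r)g(0)\,\phi_r(P_+\phi_0)^*-f(0)G(r)\,(P_+\phi_0)\phi_r^*\big],$$
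where
$$|\langle\phi_r,Z\phi_0\rangle|=\frac{a_{k-1}a_k}{\sqrt2\,r^2}\,|\bar U_{k+1}-\bar U_{k-1}| .$$
Here $\|P_+\phi_0\|^2=\frac12$, because $\phi_0$ lives on one sublattice and $A$ is bipartite and invertible.

Summed over clusters, the two kinds of term are almost orthogonal. Indeed, $\langle\phi_r,P_+\phi_0'\rangle=-\langle P_-\phi_r,\phi_0'\rangle$ for the zero mode $\phi_0'$ of any cluster, and $r\|P_-\phi_r\|\le C\varepsilon\omega$. The Cauchy–Schwarz and Bessel inequalities then bound their scalar product by $C\varepsilon^2\omega^2\|Z\|_2^2$. Thus $\mathcal N_T(U)^2$ may be replaced by the sum over three-point clusters
$$\omega^2\sum q\Big(\frac{a_{k-1}}\omega,\frac{a_k}\omega\Big)|\bar U_{k+1}-\bar U_{k-1}|^2,\qquad q(a,b)=\frac{a^2b^2}{4r^2}\big[f(r)^2g(0)^2+f(0)^2g(r)^2\big],\tag{15}$$
where now $r^2=a^2+b^2$. Let $Q$ be the mean of the summand attached to a given $k$. By Hölder's inequality, events of probability $O(h^{-2-c})$ change $Q$ by $o(S/h^2)$ and may be ignored.

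To compute $Q$ we first localize the weights $W_l$. Call piece $l$ *regular* if both of the following hold:

- (i) within $\sqrt h$ steps its approach has either ended or gained more than $2\Delta$;
- (ii) $|X_j-X_{j_l}|>\Delta$ for all $j$ in the piece with $|j-j_l|>\sqrt h$.

We have
$$\mathsf P(\text{irregular})\le C\Delta h^{-1/4},\qquad\mathsf P(\text{irregular},\ Y_l\le2\Delta)\le C\Delta^2h^{-5/4}.\tag{16}$$
For (i), the first bound is fact (a). A failure of (ii) on the approach becomes a failure of (i) when the order of the excursions is reversed. A failure on the departure requires the excursion to last $\sqrt h$ steps and afterwards to reach depth $h$ from depth at most $\Delta$. This has conditional probability at most $Ch^{-1/4}(\Delta/h)/p$.

For the second bound, suppose first that (i) fails. Restarting at the first record after $\sqrt h$ steps gives an extra factor $C\Delta/h$ by (14). If (i) holds and $Y_l\le2\Delta$, only the departure can violate (ii), and it is independent of $Y_l$. This proves (16).

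Let $\tilde W_l\le W_l$ be the part of $W_l$ that comes from the spins of piece $l$, and define $\tilde a_l$ and $\tilde q$ accordingly. If $Y_k$ or $Y_{k+1}$ exceeds $2\Delta$, then $\tilde q=O(\varepsilon)$. Otherwise, by (14) and (16), we may assume that $Y_{k-1},Y_{k+2}>2\Delta$, and that pieces $k-2,\dots,k+2$ are regular and shorter than $\Gamma^3$.

If then $Y_k$ or $Y_{k+1}$ is below $\Delta/2$, a coupling exceeds $2\omega$ and $q=\tilde q=0$. In the remaining case, for $l=k-1,k,k+1$, all but a fraction $C\Gamma^3\varepsilon$ of $W_l$ comes from spins of piece $l$ within $O(\sqrt h)$ of $j_l$. Moreover, approaches $k$ and $k+1$ last at most $\sqrt h$ steps. So $q=\tilde q+O(\Gamma^3\varepsilon)$, and
$$Q=\mathsf E\big[\tilde q\,|M+\Xi+O(\sqrt h)|^2\big]+o(S/h^2),\qquad M=m_1e^{i\kappa j_{k-1}}\sum_{j=1}^{\lambda_{k-1}+\lambda_k}e^{i\kappa j}.\tag{17}$$
Here $\Xi$ is the sum of $e^{i\kappa j}\eta_j$ over departures $k-1$ and $k$.

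We next show that the logarithms of the two couplings are locally uniformly distributed. Write $\frac12\ln\tilde W_l=w_l+(-1)^lX_{j_l}$. Then $w_l$ depends only on piece $l$, and $-C\le w_l\le C+\frac12\ln(t_l-t_{l-1})$. Furthermore,
$$\ln(\omega/\tilde a_{l-1})=Y_l+w_l-y,$$
where $y=\Delta-w_{l-1}+O(1)$ is determined by piece $l-1$. We claim that, for $\gamma$ as in (c),
$$h\,\mathsf E\big[\gamma(Y_l+w_l-y)\,\big|\,\text{departure }l\big]\to\int\gamma ,\tag{18}$$
uniformly for $|y-\Delta|\le\Delta/2$ and for departures shorter than $\Gamma^3$. We also claim that the left side is bounded without these restrictions.

Number the excursions of the approach backwards from $j_l$. The conditional expectation in (18) equals
$$p\sum_{n\ge0}\mathsf E\big[\gamma(Y^{(n)}+w^{(n)}-y);\ \text{none of the first $n$ is deep}\big],$$
where $Y^{(n)},w^{(n)}$ are built from the first $n$ members of an i.i.d. sequence of unrestricted ladder excursions. Since $w^{(n)}$ is nondecreasing, the number of $n$ for which $Y^{(n)}+w^{(n)}$ lies in a given unit interval has bounded moments. This proves boundedness. It also allows us to take $\gamma$ compactly supported and to discard events of vanishing probability, such as a deep excursion before $Y^{(n)}$ reaches $2\Delta$.

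If $\zeta_i$ are the durations of the excursions, then for $n\ge n'$
$$0\le w^{(n)}-w^{(n')}\le C\sum_{i>n'}\zeta_ie^{-2Y^{(i)}}.$$
The right side tends to zero almost surely as $n'\to\infty$, because $\mathsf E\ln\zeta_i<\infty$ by (a). Condition on the first $n'$ excursions, apply (c) to the rest, use $hp\to\bar H$, and let $n'\to\infty$. This proves (18).

The function $q$ is Lipschitz in $\ln a,\ln b$, is at most $Cab$, and vanishes for $r>2$. We may therefore apply (18) with $l=k+1$ and then with $l=k$. The result is
$$h^2\,\mathsf E[\tilde q\,|\,\text{departures}]\to q_*=\iint q\,\frac{da\,db}{ab}=\frac18\int_0^\infty\big[f(r)^2g(0)^2+f(0)^2g(r)^2\big]r\,dr,\tag{19}$$
boundedly and in probability. In particular, the term $O(\sqrt h)$ in (17) may be dropped.

It remains to average $|M+\Xi|^2$. Suppose first that $\kappa\to0$ with $|\kappa|h^2$ bounded below, and put $y=h\sqrt{-2i\kappa}/\sigma$ with $\mathrm{Re}\,y>0$. The equation $\mathsf Ee^{\theta\xi}=e^{-i\kappa}$ has two small roots $\theta_\pm\sim\pm y/h$. Optional stopping for one excursion gives
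$$\mathsf E\,e^{i\kappa\zeta}\big(e^{\theta_+X_\zeta}-e^{\theta_-X_\zeta}\big)=0.$$
The excursions that are not deep contribute $(2+o(1))y\bar H/h$. The deep ones have $X_\zeta=-h+O(1)$. With (14) this yields the familiar length distribution of [8,12],
$$\mathsf Ee^{i\kappa\lambda_l}=\frac y{\sinh y}+o(1),\tag{20}$$
and the argument includes the case $|y|\to\infty$. Since the two departures are independent,
$$\mathsf E|M|^2=m_1^2\,\frac{\Gamma^4}{\sigma^4}\,\Theta+o(S),\qquad\mathsf E(\lambda_{k-1}+\lambda_k)\sim\frac{2\Gamma^2}{3\sigma^2}.\tag{21}$$
The second relation, and the first for $\kappa h^2\to0$, follow from the convergence in law (20) and the exponential tails. For $\kappa$ bounded away from zero, both main terms in the first relation are $O(1)=o(S)$. Hence (21) is uniform in $\kappa$.

The effect of $\Xi$ is to add $v(\lambda_{k-1}+\lambda_k)$ to $|M|^2$. For $|\kappa|\le h^{-1.1}$ there is nothing to prove, since this addition and the squares of the two parts of $\Xi$ have means $O(h^2)=o(S)$.

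For larger $|\kappa|$, cut each departure into segments of $b=\lceil h^{3/2}\rceil$ steps. Call a segment *inner* if it starts farther than $h^{0.9}$ from both levels that bound the excursion. By Hoeffding's inequality, outside an event of probability $e^{-h^c}$, all partial sums of $\xi_j$, $\eta_j$ and $\eta_j^2-v$ within a segment are below $h^{0.8}$ in modulus. The order of the steps in the inner segments then leaves the durations unchanged and alters $\tilde q$ by at most $e^{-h^c}$. Up to errors of this size, we may condition on everything else and take these orders to be independent and uniform.

An inner segment then contributes to $\Xi$ a term of variance $(v+o(1))b$. Its mean is at most $Ch^{0.8}/(b|\kappa|)\le Cbh^{-1.1}$, so the means add up to $o(h)$ in mean square. The other steps lie within $2h^{0.9}$ of the bounding levels, and by (b) their mean number is $O(h^{0.9}/p)=O(h^{1.9})$. They are selected predictably, so their sum is a stopped martingale, and its mean square on a departure is also $O(h^{1.9})=o(S)$. By the boundedness in (19), both errors are negligible. Altogether,
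$$Q=\frac{q_*}{\Gamma^2}\left[m_1^2\,\frac{\Gamma^4}{\sigma^4}\,\Theta+\frac{2v\Gamma^2}{3\sigma^2}\right]+o(S/\Gamma^2).\tag{22}$$

By (14) there are $(1+o(1))\sigma^2/\Gamma^2$ skeleton points per spin. Returning to the sharp cutoff and the factor $\frac12$ in (4) replaces $q_*$ by $\frac1{16}$. This proves (11). Finally, $\Theta(k)=\mathsf E|\int_0^Le^{iku}du|^2$, where $L$ has the limiting law of $\sigma^2(\lambda_{k-1}+\lambda_k)/h^2$. Plancherel's formula gives $\int\Theta\,dk/2\pi=\mathsf EL=\frac23$, and (13) follows.

We turn to the Griffiths phases, where $\mathsf E\xi_j\ne0$ but $\xi_j$ takes both signs. Let $\theta\ne0$ solve $\mathsf Ee^{\theta\xi_j}=1$, so that $\mu=|\theta|$ equals $1/z$ [6]. Put
$$\delta=|\mathsf E\xi_j|,\qquad\tilde\delta=|\mathsf E\,\xi_je^{\theta\xi_j}|,\qquad\tilde m_i=\mathsf E\,\Omega_j^{-i}e^{\theta\xi_j},\qquad\mathcal A=\frac{\mu^2\,\mathrm B(\mu,\mu)}{16(1+\mu)^2\,\delta},$$
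where $\mathrm B$ is Euler's beta function. Let $n(\omega)$ be the mean number of levels $\Lambda_p\le\omega$ per spin. *Then $n(\omega)/\omega^\mu$ has a positive finite limit as $\omega\to0$, and*
$$I(0,\omega)\sim\mathcal A\Big(\frac{m_1}\delta+\frac{\tilde m_1}{\tilde\delta}\Big)^2\,\omega^2\,n(\omega)^2\,\ln^2\omega,\tag{23}$$
$$I_{\rm loc}(\omega)\sim\mathcal A\Big(\frac{m_2}\delta+\frac{\mu+1}{2\mu+1}\,\frac{\tilde m_2}{\tilde\delta}\Big)\,\omega^2\,n(\omega)^2\,|\ln\omega| .\tag{24}$$

Consider first the paramagnet, $\mathsf E\xi_j<0$. We begin by cutting the chain into short blocks. Divide it into windows of $2\lceil\Gamma^2\rceil$ spins. Call a window *good* if throughout it
$$X_{j'}-X_j\le\tfrac12\Gamma-\tfrac12\delta(j'-j)\qquad(j\le j').$$
Windows are independent, and by the exponential Chebyshev inequality each is bad with probability at most $\omega^c$. Let $T^0$ be $T$ with the middle exchange bond of every good window removed.

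By (6), the inverse of the matrix of a good window, cut or uncut, has entries at most $C\omega^{-1/2}e^{-c|n-n'|}$. The Neumann series extends this bound to its resolvent at $|x|\le2\omega$. An eigenvector with such an eigenvalue is therefore, at the cut, at most $e^{-c\Gamma^2}$ times its size on the two sites adjoining the window. Hence $\|P(T-T^0)\|_2^2\le Ne^{-c\Gamma^2}$, where $P$ is the spectral projection of either $T$ or $T^0$ on $[-2\omega,2\omega]$.

Put $\eta=e^{-\Gamma^{3/2}}$ and split $F$ into a function with Lipschitz constant $C/\eta$ and a bounded function supported in $(0,\eta]$. For the first part use the last bound and the identity $(x-x^0)\langle x|x^0\rangle=\langle x|T-T^0|x^0\rangle$ between eigenvectors of the two matrices. For the second, fix $0<s<\min(\mu,2)$. The number of eigenvalues of either matrix in $(0,\eta]$ is at most $\eta^s\sum_{n,n'}|(T^{-1})_{nn'}|^s$, whose mean is at most $CN\eta^s$. Thus
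$$\mathsf E\|F(T)-F(T^0)\|_2^2\le Ne^{-c\Gamma^{3/2}},$$
and likewise for $G$. Since $[T,U]$ is bounded, we may replace $\mathcal N_T^2$ by the sum of $\mathcal N^2$ over the blocks of $T^0$.

Blocks longer than $\Gamma^3$ cover a mean fraction at most $e^{-c\Gamma^2}$ of the chain and can be dropped. In each remaining block subtract a constant from $U$, which shows that $\mathcal N^2\le\Gamma^C\omega^2$. A commutator with $T$ has zero diagonal in the eigenbasis of $T$. So a block contributes only if it has two eigenvalues in $(0,2\omega]$.

Apply (8) to the block with any $h\le h_0=\Gamma-4\ln\Gamma$. Then $\|R\|<1/(2\omega)$, so there are at most $K/2$ such eigenvalues. A contributing block therefore contains two disjoint rises of height $h_0$. A rise of height $u$ from a given point has probability at most $e^{-\mu u}$. Hence the density of these blocks is at most $\Gamma^C\omega^{2\mu}$.

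Now take $h=\frac34\Gamma$. Blocks with $K\ge6$ have density at most $\Gamma^C\omega^{9\mu/4}$ and are negligible. For $K=4$, the quantity $\mathcal N_A$ also vanishes unless there are two rises of height $h_0$, since it requires all $a_i\le2\omega$. By (9), replacing $\mathcal N_T^2$ by $\mathcal N_A^2$ costs at most $\Gamma^C\omega^{2+2\mu+1/8}$ per spin.

The four-point chain describes two spins. In the sector of its ground state the Hamiltonian is $\frac12[(a_1+a_3)\tau^z-a_2\tau^x]$, with Pauli matrices $\tau^x,\tau^z$. Its gap $r$, given by $r^2=(a_1+a_3)^2+a_2^2$, is the sum of the positive eigenvalues $x,y$ of $A$. As in (4), $[A,\bar U]$ represents the perturbation $a_i\to a_i+(-1)^{i+1}a_iD_i$, where $D_i=\bar U_{i+1}-\bar U_i$. The off-diagonal element of this two-level problem gives
$$\mathcal N_A^2=\big[F(x)^2G(y)^2+F(y)^2G(x)^2\big]\,\frac{a_2^2}{4r^2}\,\big|a_1D_1+(a_1+a_3)D_2+a_3D_3\big|^2 .\tag{25}$$

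To average (25), sum over the possible positions $j_1<\dots<j_4$. For each choice use Cramér's change of measure: let $\mathsf Q$ be the law in which the steps in $(j_1,j_2]$ and $(j_3,j_4]$ carry the weight $e^{\mu\xi_j}$. With $w_k=\frac12\ln W_k-(-1)^kX_{j_k}$,
$$\frac{d\mathsf P}{d\mathsf Q}=(a_1a_3)^\mu\,e^{\mu(w_1+w_2+w_3+w_4)} .$$
The product of this density and (25) is at most $\Gamma^C\omega^{2+2\mu}$, and there are at most $\Gamma^9$ choices for each $j_1$. Events whose $\mathsf Q$-probability is below every power of $1/\Gamma$ may thus be ignored. By Hoeffding's inequality we may assume that the sums of $\xi_j$, $\Omega_j^{-1}$ and $\Omega_j^{-2}$ over any $u$ consecutive steps within distance $2\Gamma^3$ of $j_1$ deviate from their means by at most $\sqrt u\ln\Gamma$.

The walk then follows the drifts $-\delta,\tilde\delta,-\delta,\tilde\delta,-\delta$ on its five stretches. A nonzero term has all gaps $j_{i+1}-j_i\ge c\Gamma$. A term with a gap above $\Gamma^{3/2}$ is $O(e^{-c\Gamma^{3/2}})$, because of the factor $(a_1a_3)^\mu a_2^2$. In the other terms, a window containing the four points is bad, and nearby windows disjoint from $[j_1,j_4]$ are good. The points therefore lie deep inside one block of $O(\Gamma^2)$ spins.

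They form the skeleton of this block exactly when each $j_k$ is the first extremum of the required type within distance $s=\lceil\Gamma^{1/4}\rceil$. Let $1_k$ be the indicator of this event. Up to $O(e^{-cs})$, $w_k$ also depends only on the $2s$ steps around $j_k$. These four groups of steps are independent, and their laws do not depend on the gaps.

The means $\mathsf E_{\mathsf Q}[1_ke^{\mu w_k}]$ converge as $s\to\infty$, to $c_1$ for minima and to $c_2$ for maxima. Indeed, when $1_k=1$, $e^{2w_k}$ is a series whose terms decay exponentially in every moment. The limits are positive, because a walk with positive drift stays positive with positive probability.

Condition on the four groups. Each $\ln(1/a_i)$ is then a shift of size $O(s)$ plus the endpoint of an independent walk with $j_{i+1}-j_i-2s$ steps. Also
$$D_i=\sum_{j_i<j\le j_{i+1}}\frac{e^{i\kappa j}}{\Omega_j}+O(s).$$
At $\kappa=0$ this gives $D_i=(\tilde m_1/\tilde\delta)\ln(1/a_i)+o(\Gamma)$ for $i=1,3$, and the same without tildes for $i=2$. For the average over $\kappa$, Parseval's identity applies, and the error $O(s)$ is harmless since $s^2=o(\Gamma)$. For fixed $a_i/\omega$, the squared modulus in (25) is therefore asymptotic to
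$$\mathcal M=\Gamma^2(a_1+a_3)^2\Big(\frac{m_1}\delta+\frac{\tilde m_1}{\tilde\delta}\Big)^2\qquad\text{or}\qquad\mathcal M=\Gamma\Big[(a_1+a_3)^2\frac{m_2}\delta+(a_1^2+a_3^2)\frac{\tilde m_2}{\tilde\delta}\Big]$$
in the two cases. Apply (c) to the sums over the three gaps. The factor $(a_1a_3)^\mu a_2^2$ provides exponential domination in the variables $\ln(\omega/a_i)$. With the sharp cutoff restored,
$$I\sim\frac{(c_1c_2)^2}{\tilde\delta^2\delta}\iiint_{r\le\omega}(a_1a_3)^{\mu}\,\frac{a_2^2}{4r^2}\,\mathcal M\,\frac{da_1\,da_2\,da_3}{a_1a_2a_3}.\tag{26}$$

The same argument applies to $\|F(T)\|_2^2$. There one rise suffices, blocks with $K\ge4$ are negligible, and $A$ has the single positive eigenvalue $a_1$. It gives $n(\omega)\sim c_1c_2\,\omega^\mu/(\mu\tilde\delta)$.

In (26) put $a_1=ur\cos\varphi$, $a_3=(1-u)r\cos\varphi$ and $a_2=r\sin\varphi$. The integrals over $r$ and $\varphi$ give $\omega^{2+2\mu}/(2+2\mu)^2$. The integral over $u$ gives $\mathrm B(\mu,\mu)$, with the extra factor $(\mu+1)/(2\mu+1)$ for the term $a_1^2+a_3^2$. This proves (23) and (24) for the paramagnet.

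In the ordered phase, remove the first and last bonds of $T$. The sites $2,\dots,2N-1$ form a chain of the same kind with steps $\ln(2\Omega_{j+1}/J_j)$, which have negative mean. The two removed bonds add only terms independent of $N$ to the cutting estimates. The cuts now also change $[T,U]$, but only on the cut bonds, where the low-energy eigenvectors were shown to be negligible. The rest of the proof is unchanged, so (23) and (24) hold in both phases.

We close with the consequences for the mean connected autocorrelation of $s_j^z$ in imaginary time, $G_{zz}(\tau)=\tau\int_0^\infty e^{-\omega\tau}I_{\rm loc}(\omega)\,d\omega$. Since $I_{\rm loc}\le\frac14$, Eqs. (13) and (24) give, as $\tau\to\infty$,
$$G_{zz}(\tau)\sim\frac{m_2}{12\,\tau^2\ln^2\tau}\quad\text{(critical point)},\qquad G_{zz}(\tau)\sim\mathrm{const}\cdot\frac{\ln\tau}{\tau^{2+2/z}}\quad\text{(Griffiths phases)}.\tag{27}$$
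The critical exponent is thus exactly 2, and the amplitude does not involve the disorder strength $\sigma$. The exponent $2+1/z$ proposed in [6] is not the asymptotic one. In particular, (27) covers the example computed there, with couplings $4$ and $\frac14$ and field $\frac32$, because $\ln\frac83$ and $\ln6$ are incommensurate.

The results concern zero temperature and the integrated weight (2). It is in this sense that (13) means $\chi''_{zz}(0,\omega)\simeq\pi m_1^2\omega/(15\sigma^2)$; no pointwise statement about a spectral density is made. Two-valued random fields are included when both values are positive and $\xi_j$ is non-arithmetic. Arithmetic distributions and fields that can vanish are not covered. The latter include the diluted field used as an illustration in [2], which breaks the fermion chain into finite pieces and has no critical point.

**References**

[1] E. Lieb, T. Schultz, D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

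[2] O. Derzhko, T. Krokhmalskii, *Statistical properties of random spin-½ XY chains*, preprint ICMP-94-9E (1994).

[3] O. Derzhko, T. Krokhmalskii, arXiv:cond-mat/9805370.

[4] X. Jia, S. Chakravarty, arXiv:cond-mat/0607703.

[5] H. Rieger, F. Iglói, Europhys. Lett. **39**, 135 (1997).

[6] F. Iglói, R. Juhász, H. Rieger, Phys. Rev. B **59**, 11308 (1999).

[7] O. Motrunich, K. Damle, D. A. Huse, Phys. Rev. B **63**, 134424 (2001).

[8] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[9] G. Refael, D. S. Fisher, Phys. Rev. B **70**, 064409 (2004); F. Iglói, I. A. Kovács, arXiv:1712.07467.

[10] A. Bovier, A. Faggionato, Ann. Probab. **36**, 198 (2008).

[11] D. Marković, H. Schulz-Baldes, arXiv:2609.28688.

[12] J. Neveu, J. Pitman, Séminaire de Probabilités XXIII, Lecture Notes in Math. **1372**, 239 (1989).

[13] P. Le Doussal, C. Monthus, D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

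[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chs. XI, XII, XVIII.
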